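\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\re}{Re}
\title[The optimal relaxation rate]{The optimal relaxation rate for the one-dimensional compressible Navier--Stokes--Vlasov system}
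\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes--Vlasov system, vacuum, optimal decay rate, spectral gap, generic data}
\subjclass[2020]{35Q30, 35Q83, 35B40, 76N10}
\begin{document}
\begin{abstract}
We find the optimal exponential rate at which Teng's finite-energy weak solutions of the one-dimensional compressible Navier--Stokes--Vlasov system approach their limit. The data may be large, with vacuum and unbounded fluid density. The relative energy decays with exponent at least
$\min\{(1+q)r^\gamma/\nu,\,2\gamma r^\gamma/\nu,\,2r,\,2\alpha\}$.
Here $r$ is the mean density, $q$ is the integrability exponent of $1/\rho_0$, and $\alpha$ is the spectral gap of a Sturm--Liouville problem built from the limiting particle density. For each choice of $r$, $q$ and that density, equality holds on a dense $G_\delta$ set of data. When vacuum is present, we determine the energy of every solution up to constant factors.
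\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let a viscous gas and a cloud of particles occupy the interval $I=(0,L)$. Their motion is governed by
\begin{equation}\label{sys}
\begin{cases}
 \rho_t+(\rho u)_x=0,\\
 (\rho u)_t+(\rho u^2+\rho^\gamma)_x=\nu u_{xx}-\rho\int_\R(u-v)f\dd v,\\
 f_t+vf_x+\partial_v\big(\rho(u-v)f\big)=0,
\end{cases}
\end{equation}
with $\gamma>1$ and $\nu>0$. At the walls $u=0$ and $f$ is specularly reflected. The initial density, momentum and particle distribution satisfy
\begin{equation}\label{data}
 0\le\rho_0\in L^\gamma(I),\quad \int_I\frac{m_0^2}{\rho_0}<\infty,\quad
 0\le f_0\in L^\infty(I\times\R),\quad \iint(1+v^2)f_0<\infty .
\end{equation}
We assume $\rho_0\ne0$ and set
\[
 r=\frac1L\int_I\rho_0,\qquad k=\frac{r^\gamma}{\nu},\qquad S_0(a)=\frac1r\int_0^a\rho_0,\qquad Z_t=\{x\in I:\rho(t,x)=0\}.
\]

Li and Shou \cite{LS} proved exponential alignment on the torus for regular data without vacuum. Teng \cite[Theorem 1.1]{T} constructed global weak solutions for all data \eqref{data} and identified their limit. The particle density $n=\int f\dd v$ converges in $L^3$ to the image $n_\infty$ of $f_0$ under $(a,v)\mapsto\operatorname{dist}(S_0(a)+v/r,2L\mathbb Z)$. The measures $e^{kt}\mathbf1_{Z_t}\dd x$ converge to a singular measure $\lambda_\infty$, whose mass we denote by $V_*$. Throughout, a \emph{solution} is any of those constructed in \cite[Appendix A]{T}. We do not assume that it is unique.

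The distance to the limit is measured by the relative energy
\[
 \E(t)=\int_I\Big(\frac12\rho u^2+e(\rho)\Big)\dd x+\frac12\iint v^2f\dd x\dd v,\qquad
 e(\rho)=\frac{\rho^\gamma-r^\gamma-\gamma r^{\gamma-1}(\rho-r)}{\gamma-1}.
\]
Indeed, for $t\ge1$ it is comparable to $\|\rho-r\|_2^2+\|\sqrt\rho\,u\|_2^2+\mathsf W_2^2(f,n_\infty\otimes\delta_0)$, where $\mathsf W_2$ is the Wasserstein distance \cite[Section 3]{T}. Teng proved $\E\le Ce^{-ct}$ with an unspecified $c>0$, observed that $\E\ge ce^{-kt}$ if $|Z_0|>0$, and left the optimal rate open \cite[Remark 4.3]{T}. We determine it. The decay exponent of a solution is
\[
 \Lambda=\sup\{s:\ e^{st}\E(t)\text{ is bounded on }[0,\infty)\}.
\]

Two numbers computed from $\rho_0$ and $f_0$ enter the answer. The first is
\[
 q=\sup\{s\ge0:\ \rho_0^{-s}\in L^1(I)\}\in[0,\infty],
\]
with $\rho_0^0=1$, so that $q=0$ when $|Z_0|>0$. For the second, let $\Sigma$ be the set of $z\in\mathbb C\setminus\{-\gamma k,-r\}$ for which
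\begin{equation}\label{SL}
 \nu(z+\gamma k)\varphi''=rz^2\Big(1+\frac{n_\infty}{z+r}\Big)\varphi,\qquad\varphi\in H^1_0(I),
\end{equation}
has a nonzero solution. The gap $\alpha=\inf\{-\re z:z\in\Sigma\}$ is positive by Lemma~\ref{linear}. Put
\begin{equation}\label{rate}
 \Lambda_*=\min\{(1+q)k,\ 2\gamma k,\ 2r,\ 2\alpha\}.
\end{equation}
We allow $f_0=0$. In that case the excluded point $-r$ and the particle rates $r$, $2r$, $e^{-2rt}$ are omitted everywhere.

Let $\cD=\cD(r,n_\infty,q)$ be the set of all data \eqref{data} with given $r$, $n_\infty$ and $q$. Convergence in $\cD$ means convergence of
\begin{equation}\label{topology}
 \rho_0\text{ in }L^\gamma,\qquad m_0/\sqrt{\rho_0}\text{ in }L^2,\qquad (1+v^2)f_0\text{ in }L^1,\qquad \rho_0^{-s}\text{ in }L^1\text{ for }0<s<q .
\end{equation}
This topology is metrizable. We write $\asymp$ for equality up to positive constant factors.

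\begin{theorem}\label{main}
Assume \eqref{data} and $r>0$.

\smallskip\noindent\textup{(i)} Every solution satisfies $\Lambda\ge\Lambda_*$.

\smallskip\noindent\textup{(ii)} This exponent is optimal in every class $\cD(r,n_\infty,q)$. There is a dense $G_\delta$ subset of the class on which every solution has $\Lambda=\Lambda_*$. If $\Lambda_*=(1+q)k$ or $\Lambda_*=2r$, equality holds on the whole class.

\smallskip\noindent\textup{(iii)} If $|Z_0|>0$, every solution satisfies
\[
 \E(t)\asymp e^{-kt}+e^{-2rt}+\mathcal S(t),\qquad t\ge1,
\]
where either $\mathcal S=0$ or $\mathcal S(t)=t^{2j}e^{2t\re z}$ for some $z\in\Sigma$ and some integer $j\ge0$. If moreover $k<2\min\{r,\alpha\}$, then $e^{kt}\E(t)\to r^\gamma V_*$.
\end{theorem}

The four entries of \eqref{rate} come from the filling of rarefied regions, the relaxation of fine density oscillations, the drag on a single particle, and the slowest mode of the mixture. Part (iii) extends to many densities without vacuum (Proposition~\ref{size}). When $\Lambda\ge2\gamma k$, our results concern only the exponent. Corollary~\ref{profiles} gives rates for the two limits in Teng's theorem.

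For example, if $\nu$ is large in terms of $r,\gamma,L$ and the particle mass, then $\Lambda_*=\min\{1+q,2\gamma\}k$. Suppose in addition that $\rho_0\asymp|a-a_0|^d$ with $d>1/(2\gamma-1)$. Then $\E\asymp e^{-(1+1/d)kt}$. A single zero of $\rho_0$ fixes the rate, although $\lambda_\infty=0$. For the gas without particles and any viscosity,
\begin{equation}\label{gas}
 \Lambda_*=\min\Big\{\frac{(1+q)r^\gamma}{\nu},\ \frac{2\gamma r^\gamma}{\nu},\ \frac{\nu\pi^2}{rL^2}\Big\}.
\end{equation}
Remark~\ref{examples} verifies these statements and shows that nontrivial exceptional data do occur in (ii).

\subsection*{Method of proof and related results}
With vacuum, $\|\rho-r\|_\infty\ge r$ for all time, so the density is never a uniformly small perturbation of $r$. We work in the fluid mass coordinate, where the specific volume is a measure. It is an explicit function of the data and of a time primitive $h$ of the effective flux, and $h$ does tend to zero uniformly. The part of the specific volume that is linear in $h$, together with the particle displacements, solves a linear system with a superlinear source. The remaining part carries an explicit energy. This gives (i) and (iii). The main point in (ii) is that the slowest mode is excited near any given large datum. If it were not, the linearized flow would take values in a thin cone. Backward uniqueness shows that its range is dense.

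The conserved particle label and the vacuum identity are due to Teng \cite{T}, who builds on the effective velocity of \cite{LS}. Representation formulas for the specific volume go back to Kazhikhov and Shelukhin \cite{KS}. For the gas with vacuum, exponential decay was proved by Tan, Wang and Zhang \cite{TWZ} in one dimension and by Danchin and Wang \cite{DW} on the two-dimensional torus. The latter also explain the slow rate at large viscosity by linearization. For the incompressible Vlasov--Navier--Stokes system near monokinetic states, Baradat, Ertzbischoff and Han-Kwan \cite{BEH} obtain almost the linearized rate. The picture of exact spectral rates, with faster decay confined to thin sets, is that of Foias and Saut \cite{FS} for incompressible flow.

Section~\ref{identities} derives the linear system. Section~\ref{decay} proves (i), (iii) and the last sentence of (ii), and Section~\ref{generic} completes (ii). The two appendices contain the linear theory.

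\section{Identities in the mass coordinate}\label{identities}
Write $\kappa=\gamma k$ and $\beta=\min\{r,\kappa\}$. Extend $\rho$ evenly with period $2L$, and set $S(t,x)=r^{-1}\int_0^x\rho$. Functions in $H^1_0(I)$ are extended oddly with period $2L$, so that
\begin{equation}\label{holder}
 |\phi(y_1)-\phi(y_2)|\le C\|\phi'\|_2|y_1-y_2|^{1/2},\qquad y_1,y_2\in\R .
\end{equation}
Let $\mu=f_0\dd a\dd v$, let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$, and put $w=S_0(a)+v/r$. In this section constants depend only on $\nu,\gamma,L,r,n_\infty$ and an upper bound for $\E(0)$. We use the following results of \cite{T}.

\smallskip\noindent\textbf{(T1)} (Theorem A.1 and Sections 3.1, A.2, A.3.) The energy is absolutely continuous, $\E'=-D$ with $D\ge\nu\|u_x\|_2^2$, and
\[
 \|\rho(t)\|_\infty\le C(1+t^{-1/\gamma}),\qquad \E(t)\le Ce^{-c(t-s)}\E(s)\quad(0\le s\le t).
\]
The last bound is the integrated Lyapunov inequality of \cite[Section 3.1]{T}, combined with monotonicity of $\E$ at small times. The function $S$ is continuous, and $(\rho\log\rho)_t+(\rho u\log\rho)_x=-\rho u_x$ holds with its initial value. Also $n\in L^\infty(0,T;L^3)$ for every $T$.

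\smallskip\noindent\textbf{(T2)} (Lemma 2.1.) The distribution $f(t)$ is the image of $\mu$ under $(X,V)$, folded back into $I$, where
\[
 X_t=V=r(w-Y),\qquad Y=S(t,X),\qquad X(0)=a .
\]

\noindent\textbf{(T3)} (Sections 4 and A.6.) Let $N=\int_0^xn$ and $N_\infty=\int_0^xn_\infty$. Let $b$ and $b_\infty$ be the primitives of $\rho(u+N)$ and $rN_\infty$ with mean zero on $I$. Then $b$ is continuous, $b_t\in L^1$ and $b_x\in L^2$ on bounded time intervals, and
\[
 b_t+ub_x=\nu u_x-\rho^\gamma+A(t),\qquad |A-r^\gamma|\le C\sqrt\E .
\]

\noindent\textbf{(T4)} (Proof of Proposition 4.1.) For a.e.\ $t$, the image of $e^{kt-b/\nu}\mathbf1_{Z_t}\dd x$ under $S(t,\cdot)$ equals its initial value times $\exp(\nu^{-1}\int_0^t(r^\gamma-A))$. Its limit is $e^{-b_\infty/\nu}\lambda_\infty$.

\smallskip
Since $\rho-r$ has mean zero and $e(\rho)\ge c(r-\rho)_+^2$,
\begin{equation}\label{Sclose}
 r\|S(t,\cdot)-x\|_\infty\le\|\rho-r\|_1\le C\sqrt\E .
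\end{equation}
Let $\Psi(t,y)=|\{x\in I:S(t,x)<y\}|$, and let $\Psi_y$ be the image of $\dd x$ under $S(t,\cdot)$, a measure on $[0,L]$. For a function $B(t,x)$ put $\hat B(t,y)=B(t,\Psi(t,y))$. Then
\begin{equation}\label{change}
 \int_IB\,\phi(S)\rho\dd x=r\int_I\hat B\phi\dd y .
\end{equation}
Define
\begin{gather*}
 \tau=r/\hat\rho,\qquad\xi=\Psi-y,\qquad\eta=X-w,\qquad Q=u_x-(\rho^\gamma-r^\gamma)/\nu,\\
 \nu h(t,y)=\hat b(t,y)-b_\infty(y)+\int_t^\infty(A-r^\gamma)\dd s,\qquad \theta=(\tau e^{-h})^\gamma .
\end{gather*}
A subscript $0$ denotes an initial value. The functions $\hat N$ and $N_\infty$ are the distribution functions of the folded $Y$ and $w$. By Fubini's theorem, for bounded odd $2L$-periodic $\phi$,
\begin{equation}\label{Nweak}
 \int_I(\hat N-N_\infty)\phi\dd y=\int\!\int_Y^w\phi(y)\dd y\dd\mu,\qquad\text{hence}\quad\|\hat N-N_\infty\|_1\le C\|V\|_\mu .
\end{equation}

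\begin{lemma}[The specific volume]\label{volume}
The function $h$ is continuous, and
\begin{gather}
 \xi_t=\hat u,\qquad h_t=\hat Q,\qquad \nu h_y=r(\hat u+\hat N-N_\infty),\label{heq}\\
 \|h\|_\infty+\|h_y\|_1+\|\xi\|_\infty+\|\eta\|_\mu\le C\sqrt\E .\label{small}
\end{gather}
With $G=\kappa\int_0^te^{-\kappa(t-s)}e^{-\gamma h(s,y)}\dd s$, we have for every $t$
\begin{equation}\label{rep}
 \theta=e^{-\kappa t}\theta_0+G,\qquad \Psi_y=\tau\dd y+e^{h-kt}\lambda_\infty .
\end{equation}
The last term is the image of $\mathbf1_{Z_t}\dd x$ under $S(t,\cdot)$.
\end{lemma}
\begin{proof}
By \eqref{change}, $b=\hat b\circ S$ with $\hat b_y=r(\hat u+\hat N)$. This gives the continuity of $h$ and the formula for $h_y$.

Suppose that $(\rho B)_t+(\rho uB)_x=\rho B_1$, with $\rho B,\rho uB\in L^2$ and $\rho B_1\in L^1$ on bounded time intervals. The continuous function $S$ has derivatives in $L^2$ and satisfies $S_t+uS_x=0$. By mollification we may test with $\phi(t,S)$ for $\phi\in C_c^\infty([0,\infty)\times I)$. Then \eqref{change} gives $\hat B_t=\hat B_1$, with the initial value. By (T1) and (T3) this applies to $B=x$, $B=b$ and $B=\log\rho$. For the last choice we use that $t^{-1/\gamma}\log^2t$ is integrable at zero. We obtain \eqref{heq} and
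\begin{equation}\label{logtau}
 (\log\tau)_t=\widehat{u_x}=h_t+k(\tau^{-\gamma}-1).
\end{equation}
Thus $\theta_t=\kappa(e^{-\gamma h}-\theta)$. Together with \eqref{change} and (T4), this proves \eqref{rep} for a.e.\ $t$. Both $\Psi_y$ and $e^h(e^{-\kappa t}\theta_0+G)^{1/\gamma}\dd y+e^{h-kt}\lambda_\infty$ are weakly continuous in time, so they agree for all $t$. Since $S(t,Z_t)$ is null, uniqueness of the Lebesgue decomposition identifies the two parts.

The bounds for $h_y$, $\xi$ and $\eta=X-Y-V/r$ follow from \eqref{Sclose} and \eqref{Nweak}. Finally,
\[
 \nu\int_Ih(t,S)\dd x=\int_I\big(b_\infty(x)-b_\infty(S)\big)\dd x+L\int_t^\infty(A-r^\gamma)\dd s=O(\sqrt\E)
\]
by (T1) and (T3). This bounds $h$.
\end{proof}

For a function or measure $\zeta$ on $[0,L]$, let $\I\zeta(y)=\zeta([0,y))-y\,\zeta([0,L])/L$. The part of $\tau$ that is linear in $h$ is $h-g$, where $g=\kappa\int_0^te^{-\kappa(t-s)}h\dd s$. We therefore take as unknown
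\[
 U=(\chi,\Gamma,\eta),\qquad\chi=\I(h-g),\qquad\Gamma=\I g .
\]
We use the Gelfand triple $\cX\subset\cH\subset\cY$, where $H^1_0$ carries the norm $\|\phi'\|_2$ and
\[
 \cX=H^1_0\times H^1_0\times L^2(\mu),\quad\cH=L^2\times H^1_0\times L^2(\mu),\quad\cY=H^{-1}\times H^1_0\times L^2(\mu).
\]
Define $K:H^1_0\to L^2(\mu)$ by $K\phi=\phi(w)$. Then $K^*K$ is multiplication by $n_\infty$. Set
\[
 \cA U=\Big(\frac\nu r(\chi+\Gamma)''-K^*(K\chi-\eta),\ \kappa\chi,\ r(K\chi-\eta)\Big),\qquad
 R(t)=e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\E(s)\dd s .
\]
As $\E$ decreases, $\E\le CR$ and $R(s)\le CR(t)$ for $t\le s\le t+1$.

\begin{lemma}[A linear system with a small source]\label{source}
For $t\ge1$ we have $U_t=\cA U+F$, where
\begin{gather}
 \|F\|_\cY\le C\big(\E^{1/4}\|U\|_\cX+R+\sqrt{\E D}\big),\label{Fbound}\\
 \|\xi-\chi\|_\infty+\|\chi'-(h-g)\|_\infty\le CR,\qquad\|V\|_\mu\le C(\|U\|_\cX+R).\label{compare}
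\end{gather}
\end{lemma}
\begin{proof}
Let $\zeta=\Psi_y-(1+h-g)\dd y$, so that $\xi=\chi+\I\zeta$. For $\phi\in C^1([0,L])$, integration by parts gives $\frac{\dd}{\dd t}\int\phi(S)\dd x=\int u_x\phi(S)\dd x$. Also $(\partial_t+\kappa)(h-g)=h_t=\hat Q$. By \eqref{change}, $(\partial_t+\kappa)\zeta$ is therefore the image under $S$ of the density
\[
 u_x+\kappa\Big(1-\frac\rho r\Big)-\frac\rho rQ=\Big(1-\frac\rho r\Big)Q+\frac{\gamma-1}{\nu}e(\rho).
\]
The linear terms have cancelled. Since $\rho$ is bounded for $t\ge1$, the $L^1$ norm of this density is at most $C(\E+\sqrt{\E D})$. Using $\int_t^{t+1}\E D\le\E(t)^2$, we obtain in total variation
\[
 \|\zeta\|\le CR,\qquad\|\zeta_t\|\le C(R+\sqrt{\E D}).
\]
The mean of $h-g$ is $-\zeta([0,L])/L$, so the first part of \eqref{compare} follows.

If $x\in I$ and $S(t,x)=y$, then $\Psi_y([0,y))\le x\le\Psi_y([0,y])$. Hence $x-S=\chi(S)+O(R)$, and by symmetry this holds on $\R$. Consequently
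\[
 V=r(X-Y-\eta)=r(\chi(Y)-\eta)+O(R),
\]
which completes \eqref{compare}. As $w-Y=V/r$, estimate \eqref{holder} gives
\[
 \eta_t=V=r(K\chi-\eta)+F_3,\qquad\|F_3\|_\mu\le C\|\chi'\|_2\|V\|_\mu^{1/2}+CR .
\]
In the same way \eqref{Nweak} gives $r(\hat N-N_\infty)=K^*V+F_0$ with $\|F_0\|_{H^{-1}}\le C\|V\|_\mu^{3/2}$. Insert these expressions and $h_y=(\chi+\Gamma)''$ into \eqref{heq}. The result is $U_t=\cA U+F$ with
$F=(-\I\zeta_t-(K^*F_3+F_0)/r,\,0,\,F_3)$, and \eqref{Fbound} follows.
\end{proof}

The energy of the rarefied regions is described by
\[
 \cV(t)=e^{-kt}\int_I\big(1+e^{kt}\rho_0(a)\big)^{1-2\gamma}\dd a .
\]
This function decreases and satisfies $\cV(t+1)\ge e^{-2\kappa}\cV(t)$. Write $[U]_t^2=\int_t^{t+1}\|U\|_\cX^2\dd s$.

\begin{lemma}[Recovering the energy]\label{energy}
For $t\ge1$ and $\varepsilon>0$,
\begin{align}
 \E(t+1)&\le\varepsilon\E(t)+C_\varepsilon\big(\cV(t)+[U]_t^2+R(t)^2+\E(t)^{3/2}\big),\label{Eup}\\
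 \cV(t)&\le C\big(\E(t)+[U]_t^2+R(t)^2\big).\label{Elow}
\end{align}
\end{lemma}
\begin{proof}
For $t\ge1$ we have $G\asymp1$. By \eqref{small}, $h^2+g^2\le CR$ and $G=1-\gamma g+O(R)$. Thus \eqref{rep} and \eqref{compare} give
\begin{equation}\label{split}
 \tau=e^hG^{1/\gamma}+\tau^\sharp,\qquad e^hG^{1/\gamma}=1+\chi'+O(R),\qquad
 \tau^\sharp\asymp\min\Big\{\frac{e^{-kt}}{\hat\rho_0},\Big(\frac{e^{-kt}}{\hat\rho_0}\Big)^\gamma\Big\}.
\end{equation}
Let $\Theta(s)=\min\{|s|,s^2\}$. Since $\tau\ge c$, we have $\tau e(r/\tau)\asymp\Theta(\tau-1)$. Moreover
\begin{equation}\label{internal}
 \int e(\rho)\dd x=\int\tau e(r/\tau)\dd y+r^\gamma|Z_t|,\qquad\int\Theta(\tau^\sharp)\dd y+|Z_t|\asymp\cV(t).
\end{equation}
For the second relation use $\dd y=\rho_0\dd a/r$ on $I\setminus Z_0$, and $|Z_t|\asymp e^{-kt}|Z_0|$. The inequality $\Theta(s_1+s_2)\le C(\Theta(s_1)+s_2^2)$ now gives \eqref{Elow}. It also bounds the internal energy by $C(\cV+\|U\|_\cX^2+R^2)$. The particle energy is bounded by \eqref{compare}.

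For the fluid kinetic energy let $h^\circ=(\chi+\Gamma)'$, the mean-free part of $h$. Multiplying the last equation of \eqref{heq} by $\hat u$ gives
\[
 \int\rho u^2\dd x=-\nu\int h^\circ(S)u_x\dd x-r\int(\hat N-N_\infty)\hat u\dd y .
\]
By \eqref{change}, $\int h^\circ(S)^2\dd x\le\|h^\circ\|_2^2+C\|h\|_\infty^2\|\rho-r\|_1$. Hence
\begin{equation}\label{kinetic}
 \int\rho u^2\dd x\le C\sqrt D\,\big(\|U\|_\cX+R+\E^{3/4}\big).
\end{equation}
Integrate the three bounds over $(t,t+1)$. Since $\int_t^{t+1}D\le\E(t)$ and $\E$ decreases, Young's inequality gives \eqref{Eup}.
\end{proof}

The next lemma is proved in Appendix~\ref{operator}. A \emph{modal solution} is $e^{t\cA}U_*$, where $U_*$ is a finite, possibly empty, sum of generalized eigenvectors with eigenvalues in $\Sigma$.

\begin{lemma}[Linear decay]\label{linear}
The set $\Sigma$ is countable and lies in $\{\re z<0\}$. For $\sigma<\beta$ it has finitely many points in $\{\re z\ge-\sigma\}$. Let $\sigma>0$, and let $U\in L^2_{\rm loc}([T,\infty);\cX)$ solve $U_t=\cA U+F$ with $e^{\sigma t}F\in L^2(T,\infty;\cY)$.

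\smallskip\noindent\textup{(a)} If $\sigma<\min\{\alpha,\beta\}$, then
\[
 \|e^{\sigma(t-T)}U\|_{L^2(T,\infty;\cX)}\le C_\sigma\big(\|U(T)\|_\cH+\|e^{\sigma(t-T)}F\|_{L^2(T,\infty;\cY)}\big).
\]
\textup{(b)} If $\sigma<\kappa$, $\sigma\ne r$ and $-\sigma\notin\re\Sigma$, there is a modal solution $U_m$ with $[U-U_m]_t=O(e^{-\min\{\sigma,r\}t})$.
\end{lemma}

\section{Decay of the relative energy}\label{decay}
\subsection{The upper bound}
\begin{proposition}\label{upper}
Let $0\le s\le2\gamma-1$, $\int\rho_0^{-s}\le B$ and $0<\sigma<\min\{(1+s)k/2,\beta,\alpha\}$. Then $\E(t)\le Ce^{-2\sigma t}$. The constant depends only on $s,B,\sigma$ and the quantities allowed in Section~\ref{identities}.
\end{proposition}
\begin{proof}
Suppose $\E\le Ce^{-2\sigma_0t}$ with $0<\sigma_0<\kappa$. By (T1) this holds for some $\sigma_0$. Then \eqref{small} and the definition of $g$ give $\|U\|_\cX\le Ce^{-\sigma_0t}$. By \eqref{Fbound} and $\int_t^{t+1}\E D\le\E(t)^2$,
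\begin{equation}\label{gain}
 R+\E^{3/4}\le Ce^{-\sigma_1t},\qquad\|e^{\sigma_1t}F\|_{L^2(1,\infty;\cY)}\le C\qquad\text{for }\sigma_1<\min\{\kappa,3\sigma_0/2\}.
\end{equation}
Take $\sigma_1=\min\{\sigma,4\sigma_0/3\}$. Lemma~\ref{linear}(a) gives $[U]_t\le Ce^{-\sigma_1t}$. Also $\cV\le Be^{-(1+s)kt}$. Thus \eqref{Eup} reads
\[
 \E(t+1)\le\varepsilon\E(t)+C_\varepsilon e^{-2\sigma_1t}.
\]
With $\varepsilon=e^{-2\sigma_1}/2$, iteration gives $\E\le Ce^{-2\sigma_1t}$. Finitely many such steps reach $\sigma$.
\end{proof}

Theorem~\ref{main}(i) follows on taking $s=0$ if $q=0$, and $s\uparrow\min\{q,2\gamma-1\}$ otherwise. In the rest of this section constants may depend on the solution. Note that \eqref{gain} holds for every $\sigma_1<\min\{\kappa,3\Lambda/4\}$.

\subsection{Lower bounds for every solution}
\begin{proposition}\label{lower}
Every solution has $\Lambda\le(1+q)k$. If $f_0\ne0$, then $\E(t)\ge ce^{-2rt}$.
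\end{proposition}
\begin{proof}
By \eqref{small}, $e^hG^{1/\gamma}=1+O(e^{-ct})$ uniformly. Where $\hat\rho_0\le e^{-kt}$, formula \eqref{split} therefore gives $\tau-1\ge ce^{-kt}/\hat\rho_0$ for large $t$. By \eqref{internal},
\[
 \E(t)\ge ce^{-kt}\,|\{\rho_0\le e^{-kt}\}| .
\]
If $\Lambda>(1+s)k$ with $s>0$, then $|\{\rho_0\le\varepsilon\}|\le C\varepsilon^s$, and so $q\ge s$. This proves the first claim.

Since $\tau\ge e^hG^{1/\gamma}$, we also have $\int_0^t\|\rho\|_\infty\le rt+C$. At fixed $w$, the flow in (T2) has spatial derivative at least $\exp(-\int_0^t\|\rho\|_\infty)$. The change of variables $(x,v)\mapsto(x,S+v/r)$ has constant Jacobian. Applying this to the reflected periodic extension of $f_0$ gives $\|f(t)\|_\infty\le Ce^{rt}$. Hence at least half of the particle mass has $|v|\ge ce^{-rt}$.
\end{proof}

Together with (i), this proves the last sentence of Theorem~\ref{main}(ii).

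\subsection{The size of the energy}
\begin{proposition}\label{size}
Suppose that $t^{-1}\log\cV(t)$ converges and that $\Lambda<2\kappa$. The latter is automatic if $q<2\gamma-1$, or if $f_0\neq0$ and $r<\kappa$. Then
\[
 \E(t)\asymp\cV(t)+e^{-2rt}+\mathcal S(t),\qquad t\ge1,
\]
with $\mathcal S$ as in Theorem~\ref{main}\textup{(iii)}.
\end{proposition}
\begin{proof}
Choose $\sigma$ with $\Lambda/2<\sigma<\min\{\kappa,3\Lambda/4\}$, $\sigma\ne r$ and $-\sigma\notin\re\Sigma$. Put $\sigma'=\min\{\sigma,r\}$. By \eqref{gain} and Lemma~\ref{linear}(b), $[U-U_m]_t\le Ce^{-\sigma't}$. The modal solution stays in a finite-dimensional space. By the Jordan form, $\|U_m(t)\|^2\asymp\mathcal S(t)$ in any norm, for some $\mathcal S$ of the stated type.

By \eqref{small}, \eqref{compare} and $\Gamma=\I h-\chi$,
\[
 \|\chi\|_2+\|\Gamma\|_2+\|\eta\|_\mu\le C(\sqrt\E+R).
\]
Thus $\mathcal S\le C(\E+e^{-2\sigma't})$, and \eqref{Elow} gives the same bound for $\cV$. Conversely, let $M=\cV+\mathcal S+e^{-2\sigma't}$. Then $M(t+1)\ge cM(t)$, and \eqref{Eup} gives $\E(t+1)\le\varepsilon\E(t)+C_\varepsilon M(t)$. Iterating with small $\varepsilon$ gives $\E\le CM$. Hence
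\[
 \E+e^{-2\sigma't}\asymp\cV+\mathcal S+e^{-2\sigma't}.
\]
If $\sigma'=r$, Proposition~\ref{lower} finishes the proof. Otherwise $2\sigma'>\Lambda$, so the limit of $t^{-1}\log(\cV+\mathcal S)$ must exceed $-2\sigma'$. Then $e^{-2\sigma't}$ and $e^{-2rt}$ are both $o(\cV+\mathcal S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
If $|Z_0|>0$, then $\cV\asymp e^{-kt}$ and $\Lambda\le k$, so Proposition~\ref{size} applies. Suppose also $k<2\min\{r,\alpha\}$. Then $\E\asymp e^{-kt}$. By \eqref{gain} and Lemma~\ref{linear}(a), $[U]_t+R+\E^{3/4}=o(e^{-kt/2})$. Dominated convergence on $I\setminus Z_0$ gives $\int\Theta(\tau^\sharp)\dd y=o(e^{-kt})$. Now \eqref{compare} and \eqref{split}--\eqref{kinetic} yield
\[
 \int_t^{t+1}\big|\E(s)-r^\gamma|Z_s|\big|\dd s=o(e^{-kt}).
\]
We know that $e^{ks}|Z_s|\to V_*$. By monotonicity, $\E(t)$ lies between its averages over $(t,t+\delta)$ and $(t-\delta,t)$. Let $t\to\infty$ and then $\delta\to0$.
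\end{proof}

\begin{corollary}[Rates for the limiting profiles]\label{profiles}
For every $\sigma<\min\{(1+q)k,\gamma k,r,\alpha\}$ we have $\mathsf W_2(n(t),n_\infty)\le Ce^{-\sigma t}$. For every $\sigma<\Lambda_*/2$, every $t$ and every Lipschitz $\phi$,
\[
 \Big|e^{kt}\int_{Z_t}\phi\dd x-\int\phi\dd\lambda_\infty\Big|\le Ce^{-\sigma t}\|\phi\|_{W^{1,\infty}}.
\]
\end{corollary}
\begin{proof}
In the first range $\sigma<\min\{\kappa,\Lambda\}$, so $e^{\sigma t}(R+\sqrt{\E D})\in L^2$. The factor $\E^{1/4}$ in \eqref{Fbound} gains a fixed exponent at each application of Lemma~\ref{linear}(a). After finitely many steps, $e^{\sigma t}U\in L^2(1,\infty;\cX)$. Then $\|\eta(t)\|_\mu\le\int_t^\infty\|V\|_\mu\le Ce^{-\sigma t}$ by \eqref{compare}, and we couple $X$ with $w$. The second claim follows from \eqref{Sclose}, \eqref{small} and \eqref{rep}.
\end{proof}

\section{The rate for generic data}\label{generic}
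Fix a nonempty class $\cD$. Two cases remain: $\Lambda_*=2\kappa$, and $2\alpha<\min\{(1+q)k,2\beta\}$.

\subsection{Fine oscillations}
Decay faster than $e^{-2\kappa t}$ forces extra regularity of the function
\[
 \vartheta(y)=\tau_0(y)^\gamma\exp\Big(-\frac{\gamma r}\nu\int_0^y(\hat u_0+\hat N_0-N_\infty)\Big),
\]
which depends only on the data. The following proposition settles the first case.

\begin{proposition}\label{rough}
If a solution has $\Lambda>2\kappa$, then $\vartheta\in W^{1+\varepsilon,1}(I)$ for some $\varepsilon>0$. The data without this regularity form a dense $G_\delta$ subset of $\cD$.
\end{proposition}
\begin{proof}
By \eqref{heq}, $\theta_0$ is a positive multiple of $\vartheta$. Take $\kappa<\sigma<\Lambda/2$. By \eqref{Sclose} and \eqref{small}, $\|\tau-1\|_1+\|h\|_\infty\le Ce^{-\sigma t}$. So $e^{\kappa t}(\theta-1)\to0$ in measure, and \eqref{rep} gives
\[
 \theta_0=1-\kappa\int_0^\infty e^{\kappa t}(e^{-\gamma h}-1)\dd t,\qquad
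 \theta_0'=\gamma\kappa\int_0^\infty e^{\kappa t}e^{-\gamma h}h_y\dd t .
\]
The function $e^{-\gamma h}h_y$ has $L^1$ norm at most $Ce^{-\sigma t}$. Its $BV$ norm is at most $C(1+\sqrt D)$ by \eqref{heq}, because $\Psi$, $\hat N$ and $N_\infty$ are monotone. Interpolation bounds its $W^{\varepsilon,1}$ norm by $Ce^{-(1-\varepsilon)\sigma t}(1+\sqrt D)$. The last integral therefore converges in $W^{\varepsilon,1}$ if $(1-\varepsilon)\sigma>\kappa$.

The data with this regularity form the union over $j\ge2$ of the sets $\{\|\vartheta\|_{W^{1+1/j,1}}\le j\}$. Each is closed. Indeed these balls are compact in $C([0,L])$, while along convergent data $S_0$ converges uniformly and $\vartheta\circ S_0$ converges in measure on the set where the limiting density is positive.

To prove density, let $\vartheta\in W^{1+\varepsilon,1}$. It is H\"older continuous and positive on some closed interval $I'$. Choose $\psi\in L^2(I)$ lying in no space $W^{\delta,1}(I')$ with $\delta>0$, and replace $m_0$ by $m_0+s\rho_0\psi(S_0)$. The datum stays in $\cD$, and $\vartheta'/\vartheta$ changes by $-\gamma rs\psi/\nu$. For $s\ne0$ the new $\vartheta$ thus lies in no $W^{1+\delta,1}$. Let $s\to0$.
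\end{proof}

\subsection{The amplitude of the slowest mode}
From now on $2\alpha<\min\{(1+q)k,2\beta\}$. By Lemma~\ref{linear} there is $z\in\Sigma$ with $\re z=-\alpha$. Fix a nonzero solution $\varphi$ of \eqref{SL}, and define a nonzero bounded functional on $\cY$ by
\[
 \ell(\chi,\Gamma,\eta)=rz\int\chi\varphi\dd y+\nu\int\Gamma\varphi''\dd y+\frac{rz}{z+r}\int\eta\,\varphi(w)\dd\mu .
\]
Substituting \eqref{SL} gives $\ell(\cA U)=z\ell(U)$. Since $\varphi''\in L^1$, we may set $p(t)=\ell(\xi,\I h-\xi,\eta)$. Then $|p|\le C\sqrt\E$ by \eqref{small}, and $|p-\ell(U)|\le CR$ by \eqref{compare}. Also $(e^{-zt}\ell(U))'=e^{-zt}\ell(F)$, and \eqref{gain} holds with some $\sigma_1>\alpha$. Hence there is an \emph{amplitude} $p_\infty\in\mathbb C$ with
\begin{equation}\label{amplitude}
 |e^{-zt}p(t)-p_\infty|\le Ce^{-ct},\qquad t\ge1 .
\end{equation}
If $p_\infty\ne0$, then $\E\ge ce^{-2\alpha t}$, and so $\Lambda=\Lambda_*$.

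Let $\cD^+$ be the union of the classes $\cD(r,n_\infty,q')$ with $q'\ge q$, with the topology \eqref{topology} for the fixed $q$. By Proposition~\ref{upper}, the constants in \eqref{amplitude} are uniform along any convergent sequence in $\cD^+$. Call a datum \emph{regular} if $\rho_0$ is positive and Lipschitz on $[0,L]$ and $m_0$ is bounded.

\begin{lemma}\label{dense}
The regular data are dense in $\cD^+$, and so is $\cD$.
\end{lemma}
\begin{proof}
Suppose $\rho_0$ is replaced by $\tilde\rho_0$ of the same mass. The choice $\tilde f_0(a,v)=f_0(a,v+r\tilde S_0(a)-rS_0(a))$ preserves the law of $(a,w)$, and hence $n_\infty$. It converges to $f_0$ as in \eqref{topology} when $\tilde\rho_0\to\rho_0$. Take $\tilde m_0$ to be $\sqrt{\tilde\rho_0}$ times a truncation of $m_0/\sqrt{\rho_0}$.

For the first claim, smooth $\rho_0$ by the periodic heat kernel. The integrals of negative powers converge by Jensen's inequality and Fatou's lemma, which gives convergence in $L^1$. For the second, multiply a regular $\rho_0$ by $\min\{1,(a/\varepsilon)^{1/q}\}$, read as $\mathbf1_{\{a>\varepsilon\}}$ if $q=0$. Normalize the mass and let $\varepsilon\to0$.
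\end{proof}

For regular data $\theta_0$ is positive and Lipschitz. By Lemma~\ref{volume} and \eqref{logtau}, $\tau$ is continuous and
\begin{equation}\label{regular}
 c\le\tau\le C,\qquad\|\tau-1\|_\infty\le Ce^{-ct},\qquad\tau_y\in L^\infty_tL^2_y\cap L^2_tL^\infty_y,\qquad\tau_t\in L^2_{t,y}.
\end{equation}
The last two statements hold on bounded time intervals. The constants in the first two now depend also on $\min\rho_0$ and $\max\rho_0$. Put $\Upsilon=(\xi,\Pi,\eta)$ with $\Pi=\I(h-\log\tau)$. By \eqref{heq} and \eqref{logtau} it solves the closed system
\begin{equation}\label{closed}
 \xi_t=\frac\nu r(\log\tau+\Pi')'-(\hat N-N_\infty),\qquad\Pi_t=k\,\I(1-\tau^{-\gamma}),\qquad\eta_t=r(w-Y),
\end{equation}
where $\tau=1+\xi'$, $Y+\xi(Y)=w+\eta$, and $\hat N$ is given by \eqref{Nweak}. We have $\|\Upsilon\|_\cX\le C\sqrt\E$ and $|\ell(\Upsilon)-p|\le C\|\tau-1-\log\tau\|_1\le C\E$. Thus $e^{-zt}\ell(\Upsilon)\to p_\infty$.

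Let $\tilde\Upsilon$ be another solution of \eqref{closed} with the same $\mu$ and $w$, and with $\tilde\tau$ continuous and positive. Set
\[
 a_j=\int_0^1\big(\tau+s(\tilde\tau-\tau)\big)^{-j}\dd s,\qquad\mathcal M\phi=\int_0^1\phi\big(Y+s(\tilde Y-Y)\big)\dd s .
\]
Then $(\tilde Y-Y)\mathcal M\tilde\tau=\tilde\eta-\eta-(\tilde\xi-\xi)(Y)$. So $\Delta=\tilde\Upsilon-\Upsilon$ solves $\Delta_t=\cB(t)\Delta$, where
\begin{equation}\label{B}
\begin{split}
 \big\langle\cB(\xi_1,\Pi_1,\eta_1),(\phi,\psi,\upsilon)\big\rangle
 ={}&\int\Big[-\frac\nu r(a_1\xi_1'+\Pi_1')\phi'+\kappa a_{\gamma+1}\xi_1'\psi'\Big]\dd y\\
 &+\int\frac{\eta_1-\xi_1(Y)}{\mathcal M\tilde\tau}\,(\mathcal M\phi-r\upsilon)\dd\mu .
\end{split}
\end{equation}
This form is bounded on $\cX$. Since $\|\phi\|_\infty^2\le2\|\phi\|_2\|\phi'\|_2$, it satisfies
\begin{equation}\label{garding}
 \langle\cB\Delta,\Delta\rangle\le-c\|\Delta\|_\cX^2+C\|\Delta\|_\cH^2 .
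\end{equation}
In particular $\Delta(0)=0$ implies $\Delta=0$. A regular datum thus has only one amplitude.

\begin{lemma}[Continuity at regular data]\label{continuity}
Let a sequence in $\cD^+$ converge to a regular datum, and choose any solution for each term. Then $p_{\infty,j}\to p_\infty$.
\end{lemma}
\begin{proof}
By \eqref{heq} and (T1), $h_j$ is bounded in $L^\infty_tH^1_y$, and
\[
 \|\partial_th_j\|_1\le C(1+t^{-1/\gamma})^{1/2}\sqrt{D_j}+C(1+t^{-1/\gamma}).
\]
The right side is uniformly integrable on bounded intervals. So a subsequence converges locally uniformly to some $h^*$. By \eqref{rep}, $\Psi_y$ is the image under $S_0$ of $J\dd a$, where
\[
 J(t,a)=e^{h(t,y)}\Big(e^{-\kappa t-\gamma h(0,y)}+(\rho_0(a)/r)^\gamma G(t,y)\Big)^{1/\gamma},\qquad y=S_0(a).
\]
The functions $J_j(t,\cdot)$ converge in $L^1$. Hence $(\Psi_j)_y\rightharpoonup\tau^*\dd y$, where $\tau^*$ is given by \eqref{rep} from $h^*$ and $\tau_0$. It is continuous and positive. It follows that $\Psi_j(t,\cdot)$ and $S_j(t,\cdot)$ converge uniformly to mutually inverse bi-Lipschitz maps. By Gronwall's inequality, the trajectories $X_j$ converge uniformly in $(a,v)$.

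We can now pass to the limit in \eqref{Nweak} and \eqref{heq}. The second equation of \eqref{closed} follows from the formula for $\tau^*$. Thus the limit $\Upsilon^*$ solves \eqref{closed}. As $b_j(0)\to b(0)$ uniformly, $h^*(0)-h(0)$ is constant, so $\Upsilon^*(0)=\Upsilon(0)$. By \eqref{garding}, $\Upsilon^*=\Upsilon$. Therefore $p_j(t)\to p(t)$ for each $t$, along the whole sequence. The uniform bound \eqref{amplitude} finishes the proof.
\end{proof}

\subsection{Excitation of the mode}
\begin{proposition}\label{excite}
Every regular datum is a limit in $\cD^+$ of regular data with $p_\infty\ne0$.
\end{proposition}
\begin{proof}
Suppose that $p_\infty=0$ for all regular data in a neighborhood of the given one.

\smallskip\noindent\emph{Variations of the datum.}
Let $\Upsilon_1=(\xi_1,\Pi_1,\eta_1)$, where $\xi_1,\Pi_1\in C_c^\infty(I)$, and $\eta_1\in C_c^\infty(I\times\R)$ as a function of $(a,w)$. Such triples are dense in $\cH$. For small $s$ define $\rho_0^s$ by $\Psi_0^s=\Psi_0+s\xi_1$. Move the particle $(a,w)$ to $a^s=a+s\eta_1(a,w)$ and give it the velocity $r(w-S_0^s(a^s))$. Finally set
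\[
 \hat u_0^s=\frac\nu r\big(\log\tau_0^s+\Pi_0'+s\Pi_1'\big)'-(\hat N_0^s-N_\infty).
\]
The maps involved are bi-Lipschitz and tend to the identity, with Jacobians tending to one. Hence these data satisfy \eqref{data}, are regular, and converge to the given datum as $s\to0$. Each particle keeps its value of $w$, so $n_\infty$ is unchanged. We keep the old labels for the particles. The solution $\Upsilon^s$ then solves \eqref{closed} with the same $\mu$ and $w$, and $\Upsilon^s(0)=\Upsilon(0)+s\Upsilon_1$.

\smallskip\noindent\emph{Differences lie in a thin cone.}
Let $\Delta=\Upsilon^s-\Upsilon$, and let $\cB_s$ be the corresponding operator \eqref{B}. By \eqref{regular}, \eqref{holder} and $\|Y-w\|_\mu+\|Y^s-w\|_\mu\le Ce^{-ct}$,
\[
 \|\cB_s(t)-\cA\|_{\cX\to\cY}\le Ce^{-c_0t}.
\]
Here and below the constants are independent of $\Upsilon_1$ and $s$, once $s$ is small. Fix $\sigma>0$ with $\alpha-c_0<\sigma<\alpha$. By Theorem~\ref{main}(i), $e^{\sigma t}\Delta\in L^2(0,\infty;\cX)$. Apply Lemma~\ref{linear}(a) with $F=(\cB_s-\cA)\Delta$. For large $T$ the source is absorbed, and
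\[
 \|e^{\sigma(t-T)}\Delta\|_{L^2(T,\infty;\cX)}\le C\|\Delta(T)\|_\cH .
\]
Both amplitudes vanish, so $\ell(\Delta(T))=-\int_T^\infty e^{-z(t-T)}\ell(F)\dd t$. Consequently
\begin{equation}\label{cone}
 |\ell(\Delta(T))|\le Ce^{-c_0T}\|\Delta(T)\|_\cH .
\end{equation}

\noindent\emph{Linearization.}
Fix $T$ so large that $Ce^{-c_0T}$ is less than the norm of $\ell$ on the real space $\cH$. Let $\cU_s$ be the solution operator of $\cB_s$ from time $0$ to time $T$. Then $\Delta(T)=s\,\cU_s\Upsilon_1$. By \eqref{garding}, $\xi^s\to\xi$ in $C([0,T];L^2)$. By \eqref{rep}, $\tau^s$ is bounded in $L^\infty(0,T;H^1)$. Hence $\tau^s\to\tau$ uniformly, and then $Y^s\to Y$ uniformly by (T2). It follows that $\cB_s\to\cB_0$ in operator norm, uniformly on $[0,T]$. The energy estimate gives $\cU_s\Upsilon_1\to\cU_0\Upsilon_1$ in $\cH$.

Divide \eqref{cone} by $|s|$ and let $s\to0$. By density of the triples $\Upsilon_1$, the inequality holds on the range of $\cU_0$. This range is dense by Lemma~\ref{range}, which contradicts the choice of $T$.
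\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}\textup{(ii)}]
Consider the data in $\cD^+$ all of whose solutions have $p_\infty\ne0$. By Lemma~\ref{continuity}, the interior of this set contains every regular datum with $p_\infty\ne0$. By Proposition~\ref{excite} and Lemma~\ref{dense}, this interior is dense in $\cD^+$. Its intersection with the dense subspace $\cD$ is open and dense in $\cD$, and there $\Lambda=2\alpha=\Lambda_*$.
\end{proof}

\begin{remark}\label{examples}
Let $z\in\Sigma$ with $\delta=-\re z<\beta$. It is not real, by positivity in \eqref{SL}. Multiply \eqref{SL} by $\bar\varphi/z$, integrate, and eliminate $\kappa$ between the real and imaginary parts. This gives
\[
 \nu\|\varphi'\|_2^2=2r\delta\|\varphi\|_2^2+r\Big(\frac{r^2}{|z+r|^2}-1\Big)\int n_\infty|\varphi|^2 .
\]
If $\kappa\le r/2$, the right side is at most $(r^2L^2+3rL\int n_\infty)\|\varphi'\|_2^2$. So for large $\nu$ no such $z$ exists, $\alpha\ge\kappa$, and $\Lambda_*=\min\{1+q,2\gamma\}k$. If $\rho_0\asymp|a-a_0|^d$ with $d>1/(2\gamma-1)$, then $\cV\asymp e^{-(1+1/d)kt}$. Proposition~\ref{size} then gives the example in the introduction.

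For $f_0=0$, the eigenvalues solve $rz^2+\nu(j\pi/L)^2(z+\kappa)=0$ with $j\ge1$. Real roots are less than $-\kappa$. Nonreal roots have real part $-\nu j^2\pi^2/(2rL^2)$, and those with $j=1$ are nonreal when $\nu\pi^2/(rL^2)<2\kappa$. This proves \eqref{gas}. A smooth positive solution on $(0,L/2)$, reflected across $L/2$, is a solution on $I$ with $\Lambda\ge\min\{2\kappa,4\nu\pi^2/(rL^2)\}$. For small $\nu$ this exceeds $\Lambda_*$. Equality in Theorem~\ref{main}(ii) therefore cannot hold for all nontrivial data.
\end{remark}

\appendix
\section{The linearized operator}\label{operator}
\begin{proof}[Proof of Lemma~\ref{linear}]
We complexify the spaces. The operator $\cA:\cX\to\cY$ is bounded and satisfies
$\re\langle\cA U,U\rangle\le-c\|U\|_\cX^2+C\|U\|_\cH^2$. We use the standard theory of such forms \cite{Ta}. The Cauchy problem with data in $\cH$ and source in $L^2_t\cY$ is well posed in $L^2_t\cX\cap C_t\cH$ on bounded intervals. With domain $\cX$, the operator generates an analytic semigroup on $\cY$. Its resolvent is uniformly bounded from $\cY$ to $\cX$ on a translated sector of opening greater than $\pi$.

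\smallskip\noindent\emph{The spectrum.}
For $z\ne0,-r$, the equation $(z-\cA)U=F$ is equivalent to
\begin{equation}\label{resolvent}
 \Gamma=\frac{\kappa\chi+F_2}z,\qquad\eta=\frac{rK\chi+F_3}{z+r},\qquad\cT(z)\chi=rzF_1+\nu F_2''+\frac{rz}{z+r}K^*F_3,
\end{equation}
where $\cT(z)=-\nu(z+\kappa)\partial_y^2+rz^2(1+n_\infty/(z+r))$. For $z=0$ one solves successively for $\chi$, $\eta$ and $\Gamma$, so $0$ is not in the spectrum.

On $\mathbb C\setminus\{-\kappa,-r\}$, the family $\cT(z):H^1_0\to H^{-1}$ is analytic and Fredholm of index zero, and $\cT(0)$ is invertible. By the analytic Fredholm theorem, the spectrum of $\cA$ in this set is $\Sigma$, and it consists of isolated eigenvalues of finite algebraic multiplicity. If $\re z\ge0$ and $z\ne0$, the numbers $\kappa/z$, $z$ and $z/(z+r)$ have nonnegative real parts. Then $\re\langle z^{-1}\cT(z)\chi,\chi\rangle\ge\nu\|\chi'\|_2^2$, so $z\notin\Sigma$. The spectrum is bounded in every right half-plane. This proves the claims about $\Sigma$.

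\smallskip\noindent\emph{Part \textup{(a)}.}
The resolvent is bounded from $\cY$ to $\cX$ on $\{\re z\ge-\sigma\}$. By \eqref{resolvent}, the bound depends on $\mu$ and $w$ only through $n_\infty$. Estimate $U$ on $[T,T+1]$ by the energy inequality and multiply it by a cutoff vanishing near $T$. The Laplace transform and Plancherel's theorem give (a).

\smallskip\noindent\emph{Part \textup{(b)}.}
Let $P$ be the Riesz projection for the compact part of the spectrum in $\{\re z>-\sigma\}$. The proof of (a) gives $e^{\sigma t}(1-P)U\in L^2(T,\infty;\cX)$. On the range of $P$ the operator $\cA$ is bounded, and $\|e^{-s\cA}P\|\le Ce^{(\sigma-\varepsilon)s}$ for $s\ge0$ and some $\varepsilon>0$. Hence
\[
 PU(t)=e^{t\cA}U_*-\int_t^\infty e^{(t-s)\cA}PF(s)\dd s=e^{t\cA}U_*+O(e^{-\sigma t})
\]
for some $U_*$ in the range of $P$. If $\sigma<\beta$, the first term is modal.

It remains to treat $r<\sigma<\kappa$. Let $\delta=z+r$ be small and nonzero, with $|\arg\delta|\le3\pi/4$. The coefficients $\nu(z+\kappa)$, $rz^2$ and $rz^2/\delta$ of $\cT(z)$ lie in a sector of opening at most $7\pi/8$. Thus
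\[
 |\langle\cT(z)\chi,\chi\rangle|\ge c\big(\|\chi'\|_2^2+|\delta|^{-1}\|K\chi\|_\mu^2\big).
\]
So $z\notin\Sigma$. For the solution of \eqref{resolvent}, the expression in parentheses is at most $C|\delta|^{-1}\|F\|_\cY^2$. It follows that $\|U\|_\cX\le C|\delta|^{-1}\|F\|_\cY$. In particular $\Sigma$ has finitely many points with $\re z\ge-r$. Their contribution to $e^{t\cA}U_*$ is modal. On the complementary part of the range of $P$, the operator $\cA+r$ has compact spectrum in $\{\re\delta<0\}\cup\{0\}$. Its resolvent is $O(|\delta|^{-1})$ in a sector of opening greater than $\pi$. It therefore generates a bounded semigroup, and this part is $O(e^{-rt})$.
\end{proof}

\section{The range of the linearized flow}\label{backward}
We use the following backward uniqueness theorem \cite{BT,G}. Let $\mathsf A$ be a strictly positive self-adjoint operator on a Hilbert space. Suppose that $\Omega\in L^\infty(0,T;D(\mathsf A^{1/2}))\cap L^2(0,T;D(\mathsf A))$ satisfies
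\begin{equation}\label{BU}
 \|\Omega'+\mathsf A\Omega\|\le d(t)\|\mathsf A^{1/2}\Omega\|,\qquad d\in L^2(0,T).
\end{equation}
If $\Omega(T)=0$, then $\Omega\equiv0$.

The same holds if $\Omega$ is only continuous and in $L^2(0,T;D(\mathsf A^{1/2}))$. Indeed, \eqref{BU} can be written $\Omega'+\mathsf A\Omega=\mathsf C(t)\mathsf A^{1/2}\Omega$, with $\mathsf C(t)$ of rank one and norm at most $d(t)$. Testing with $\Omega$ shows that weak solutions of this linear equation are unique. Testing with $\mathsf A\Omega$ gives a solution in the stronger class, starting from almost any time.

\begin{lemma}\label{range}
For a regular datum and any $T>0$, the operator $\cU_0$ has dense range in $\cH$.
\end{lemma}
\begin{proof}
Take a vector orthogonal to the range, and solve the adjoint equation backward from it at time $T$. The solution $(\phi,\psi,\upsilon)\in L^2_t\cX\cap C_t\cH$ vanishes at $t=0$. By \eqref{B} with $\tilde\Upsilon=\Upsilon$,
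\[
 \phi_t+\Big(\frac\nu{r\tau}\phi'-\kappa\tau^{-\gamma-1}\psi'\Big)'=\Phi,\qquad\psi_t=\frac\nu r\phi,\qquad\upsilon_t=\frac{r\upsilon-\phi(Y)}{\tau(Y)},
\]
where $\int\Phi\xi_1\dd y=-\int\xi_1(Y)\upsilon_t\dd\mu$. Write $\mathcal N(\phi)=\|\phi'(t)\|_2+\int_0^t\|\phi'\|_2\dd s$. Since $\psi(0)=0$ and $\upsilon(0)=0$,
\[
 \|\psi'\|_2\le C\int_0^t\|\phi'\|_2\dd s,\qquad\|\upsilon\|_{L^\infty(\mu)}+\|\upsilon_t\|_{L^\infty(\mu)}\le C\mathcal N(\phi).
\]
The folded $Y$ has density $\tau\hat n$, which is bounded in $L^2$ by (T1). Hence $\|\Phi\|_2\le C\mathcal N(\phi)$.

To remove the second derivative of $\psi$, put $\omega=\phi-\frac{r\kappa}\nu\I(\tau^{-\gamma}\psi')$. By Gronwall's inequality, $\mathcal N(\phi)\le C\mathcal N(\omega)$. If $m(t)$ is the mean of $\tau^{-\gamma}\psi'$, then
\[
 \omega_t+\frac\nu r\Big(\frac{\omega'}\tau\Big)'=\Phi+\kappa m\,(1/\tau)'-\frac{r\kappa}\nu\I\big((\tau^{-\gamma}\psi')_t\big).
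\]
By \eqref{regular}, the right side has $L^2$ norm at most $C(1+\|\tau_t\|_2)\mathcal N(\omega)$.

Next set $l(t)=\int_I\sqrt\tau\dd y$, $\bar y=l^{-1}\int_0^y\sqrt\tau$ and $\omega(t,y)=\bar\omega(t,\bar y)$. The left side becomes
\[
 \bar\omega_t+\frac\nu{rl^2}\bar\omega_{\bar y\bar y}+\Big(\bar y_t+\frac\nu{rl}(\tau^{-1/2})_y\Big)\bar\omega_{\bar y}.
\]
This is justified by using a smooth function of $(t,\bar y)$ times $\bar y_y$ as test function, which \eqref{regular} permits. By the same bounds, the last coefficient lies in $L^2_tL^\infty_y$.

Use the reversed time $\int_t^T\nu/(rl^2)\dd s$. The pair $\Omega=(\bar\omega,\int_0^t\|\bar\omega_{\bar y}\|_2\dd s)$ in $L^2(0,1)\times\R$ satisfies \eqref{BU}, with $\mathsf A=(-\partial_{\bar y}^2)\oplus1$ and Dirichlet conditions. It vanishes at the final time, which is $t=0$. Therefore $\omega\equiv0$, and then $\phi$, $\psi$ and $\upsilon$ vanish identically. The chosen vector is zero.
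\end{proof}

\end{document}
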